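\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theorem}[theo]{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defn}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\def\ep{\epsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\bf #1.}\, }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Local resilience of the rank of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local resilience of a $\pm1$ matrix is the least $r$ such that the matrix can be made singular by switching at most $r$ entries in every row and every column. We determine this parameter for random $n\times n$ matrices: almost surely it equals one. Moreover, $(1/2+o(1))n$ switches suffice, no two in the same row or column. This is the number that Vu conjectured to be necessary even when the switches are unrestricted.
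\end{abstract}

\section{The resilience of a matrix}

A classical theorem of Koml\'os \cite{Kom} can be put in one line:

\vskip2mm
\centerline{\it A random square matrix with entries $\pm1$ is almost surely non-singular.}
\vskip2mm

\noindent This paper is about the question that comes next:

\vskip2mm
\centerline{\it How small a change is enough to make such a matrix singular?}
\vskip2mm

To {\it switch} an entry is to change its sign. The size of a change can be measured in two ways, which correspond to the global and local resilience of graphs studied by Sudakov and Vu \cite{SV}.

\begin{defn} (Global resilience)
The global resilience of a square $\pm1$ matrix is the least number of entries whose switching gives a singular matrix.
\end{defn}

\begin{defn} (Local resilience)
The local resilience of a square $\pm1$ matrix is the least $r$ such that a singular matrix can be obtained by switching at most $r$ entries in every row and in every column.
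\end{defn}

Any two rows of an $n\times n$ matrix can be made equal or opposite by at most $n/2$ switches. For a random matrix this attack is highly concentrated, since one of the two rows receives about $n/4$ switches or more. The local resilience measures what an adversary can do when he has to spread his changes over the whole matrix.

\section{The resilience of random matrices}

Let $M_n$ be the $n\times n$ matrix whose entries are independent uniform signs. An event holds {\it almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$. Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that $M_n$ is singular with exponentially small probability. Tikhomirov \cite{Tik} proved that this probability is $(1/2+o(1))^n$, and Hu, Song and Wu \cite{HSW} recently obtained the asymptotic value $(2+o(1))n^22^{-n}$. Vu \cite{Vu08,Vu21} raised the problem of measuring the resilience of $M_n$ with respect to being non-singular.

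\subsection{Global resilience}

\begin{conj}[Vu]\label{global}
Almost surely the global resilience of $M_n$ is $(1/2+o(1))n$.
\end{conj}

A union bound together with \cite{KKS} gives a lower bound of order $n/\log n$. Ferber, Luh and McKinley \cite{FLM} proved a version of the conjecture for nearly square matrices: a random matrix with $n$ rows and $n'\ge n+n^{1-\ep/6}$ columns a.s. keeps full rank after any $(1-\ep)n'/2$ switches. The resilience of a single linear form or polynomial in random signs was studied in \cite{BFK,ARW}.

\subsection{Local resilience}

As a local counterpart, Vu \cite[Conjecture 11.6]{Vu21} conjectured that a.s. $M_n$ is {\it stubborn}, meaning that it stays non-singular however its diagonal entries are switched. In that conjecture the positions are fixed in advance. In the definition of local resilience, the adversary chooses them after seeing the matrix.

A simple attack is to fix the future kernel vector beforehand. For even $n$, one can make every row sum to zero, placing the switches at random. This shows that the local resilience is a.s. $O(\sqrt{n\log n})$, and we know of no better bound in the literature. Our main result gives the exact value. Call a set of positions a {\it matching} if no two of them share a row or a column.

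\begin{theorem}\label{main}
Almost surely the local resilience of $M_n$ is $1$. Moreover, a.s. $M_n$ can be made singular by switching a matching of size $(1/2+o(1))n$.
\end{theorem}

Thus the value in Conjecture \ref{global} is attained not only inside two rows, but also by a set that is as spread out as possible. If that conjecture holds, then the constant $1/2$ in Theorem \ref{main} cannot be lowered. We prove unconditionally that it cannot be lowered for kernel vectors with polynomially bounded integer entries. A more precise statement is given in Section 3.

\vskip2mm\noindent{\bf Remark.}\, Theorem \ref{main} neither proves nor contradicts either of Vu's conjectures. It does show that a.s. some permutation of the rows of $M_n$ is not stubborn. So the choice of the diagonal in advance is essential in the second conjecture.

\vskip2mm
Here is the idea of the proof. Write $M=M_n$. Switching the entry $(i,j)$ subtracts $2M_{ij}v_j$ from $(Mv)_i$. We therefore look for an integer vector $v$ such that every row $i$ with $(Mv)_i\ne0$ can be given its own column $j$ with $(Mv)_i=2M_{ij}v_j$. We choose $v$ at random, with two features. First, almost half of the coordinates of $Mv$ vanish, so that there are nearly two columns for each remaining row. Second, $v$ is built mostly from singular vectors with very small singular values, so that the coordinates of $Mv$ are no larger than those of $v$. A local limit theorem shows that every relevant integer occurs noticeably more often among the $|v_j|$ than among the $|(Mv)_i|/2$, and Hall's theorem finishes the proof.

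Local limit theorems were used for existence proofs in a similar spirit by Kuperberg, Lovett and Peled \cite{KLP}. Our treatment of Gaussian measures on lattices follows Banaszczyk \cite{Ban} and Micciancio and Regev \cite{MR}. Such measures on the kernel of a random integer matrix with many more columns than rows were studied in \cite{AGHS,AR}.

\vspace{0.3cm}\noindent{\bf Notation.}\, We write $\|\cdot\|$ for the Euclidean and the operator norm, $\dist$ for Euclidean distance, and $\one$ for the all-ones vector. The $i$-th row of $M$ is $M_i$, the restriction of a vector $x$ to a set $Q$ is $x_Q$, and $\Pi_B$ is the orthogonal projection onto the kernel of $B$. The standard normal density is $\gamma$, and $\gamma_\sigma(x)=\sigma^{-1}\gamma(x/\sigma)$. Positive constants $c,C$ and implicit constants may depend on $\ep$ and may change from line to line. A quantity is {\it negligible} if it is $O(n^{-k})$ for every fixed $k$. We always assume that $n$ is large.

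\section{Switching a matching}

Together with the theorem of Koml\'os, part (i) of the next result implies Theorem \ref{main}.

\begin{theorem}\label{precise}
For all fixed $0<\ep\le1/100$ and $k\ge1$, the matrix $M=M_n$ almost surely has the following properties.

\noindent$(i)$\, There is a matching of size at most $(1/2+\ep)n$, avoiding the first row and column, whose switching gives a matrix with a non-zero kernel vector in $\Z^n\cap[-n,n]^n$.

\noindent$(ii)$\, No set of at most $(1/2-\ep)n$ switches gives a matrix with a non-zero kernel vector in $\Z^n\cap[-n^k,n^k]^n$.
\end{theorem}

Part (ii) is a short union bound of the kind used in \cite{FLM}, and we prove it at the end of this section. For part (i) we fix the parameters
$$\alpha=\ep/10,\qquad m=\lceil(1/2-\ep)n\rceil,\qquad q=2\lceil6/\alpha\rceil,$$
$$\tau=n^{-1/2+5\alpha},\qquad s=n^{1/2-4\alpha},\qquad N=n^{1-2\alpha},\qquad \eta=n^{-1/4}.$$
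Let $A$ consist of the first $m$ rows of $M$. These rows will not be changed. Put $\Pi=\Pi_A$ and $G(t)=(M^TM+t^2I)^{-1}$. We start with some known properties of random matrices.

\begin{lemma}\label{prop}
There is an absolute constant $c_0>0$ such that almost surely:

\noindent$(i)$\, $\|M\|\le3\sqrt n$, and $|\langle M_i,M_{i'}\rangle|\le\sqrt n\log n$ for all $i\ne i'$.

\noindent$(ii)$\, If $B$ is obtained from $A$ by appending at most $c_0n$ other rows of $M$ and deleting at most $c_0n$ columns, then $\|B^T\phi\|\ge c_0\sqrt n\|\phi\|$ for all $\phi$.

\noindent$(iii)$\, $|M_i\Pi M_{i'}^T-(n-m)\delta_{ii'}|\le\sqrt n\log n$ for all $i,i'>m$.

\noindent$(iv)$\, $|t\sqrt n\,G(t)_{jj'}-\delta_{jj'}|\le n^{-1/9}$ for $t\in\{\eta,2\eta\}$ and all $j,j'$.
\end{lemma}

\pf (i) These are the standard norm bound and Hoeffding's inequality.

(ii) Rudelson and Vershynin \cite{RV} proved that the least singular value of a random $a\times b$ sign matrix, $a\ge b$, is at most $t(\sqrt a-\sqrt{b-1})$ with probability at most $(Ct)^{a-b+1}+e^{-ca}$. Hence for $c_0\le1/10$ each fixed $B$ has least singular value at least $c'\sqrt n$ with probability at least $1-e^{-c'n}$, where $c'$ is absolute. If $c_0$ is small enough, there are at most $e^{c'n/2}$ choices of $B$.

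(iii) The rows $M_i$, $i>m$, are independent of $\Pi$, which has rank $n-m$ by (ii). Use Hoeffding's inequality for $i\ne i'$ and the Hanson--Wright inequality for $i=i'$ (see, e.g., \cite{Ver}).

(iv) Let $W=n^{-1/2}\left(\begin{smallmatrix}0&M^T\\ M&0\end{smallmatrix}\right)$. We use the local semicircle law of Ajanki, Erd\H os and Kr\"uger \cite[Theorem 1.1]{AEK} on the imaginary axis. It says that for fixed $\beta>0$ and any given $n^{-1+\beta}\le y\le1$, a.s. every entry of
$$(W-\mathrm{i}y)^{-1}-\tfrac{\mathrm{i}}2\big(\sqrt{y^2+4}-y\big)I$$
is at most $n^{\beta}(ny)^{-1/2}$ in absolute value. For $y=t/\sqrt n$ the upper left block of $(W-\mathrm{i}y)^{-1}$ is $\mathrm{i}t\sqrt n\,G(t)$, and $ny\ge n^{1/4}$. Take $\beta=1/100$. \qed

We also need an arithmetic property. Let $\Lambda_d$ be the lattice of vectors in $\Z^d$ whose coordinates all have the same parity. It is generated by the sign vectors and has index $2^{d-1}$ in $\Z^d$. Put $C_0=1+3/c_0$.

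\begin{defn}
A $d\times n'$ sign matrix $B$ is smooth if $B\Z^{n'}=\Lambda_d$, and for every $z\in\Z^{n'}$ with $\|\Pi_Bz\|\le\tau\sqrt n$ there is $z'\in\Z^{n'}$ with $\Pi_Bz'=\Pi_Bz$ and $\|z'\|\le C_0\|\Pi_Bz\|$.
\end{defn}

\begin{lemma}\label{smooth}
Almost surely, every matrix obtained from $A$ either by deleting at most $q$ columns or by appending at most $q$ other rows of $M$ is smooth.
\end{lemma}

This is proved in Section 4. Part (i) of Theorem \ref{precise} then follows from a deterministic statement, proved in Section 5.

\begin{theorem}\label{det}
Every sufficiently large sign matrix $M$ that satisfies the conclusions of Lemmas \ref{prop} and \ref{smooth} has property $(i)$ of Theorem \ref{precise}.
\end{theorem}

\pf[Proof of Theorem \ref{precise} (ii)] Let $u=\lceil n/\log^2n\rceil$. There are $e^{o(n)}$ non-zero integer vectors $v\in[-n^k,n^k]^n$ with at most $u$ non-zero entries. For one of them to become a kernel vector, at least $(1/2+\ep)n$ rows of $M$ must already be orthogonal to it. Each row is orthogonal to $v$ with probability at most $1/2$, so this has probability at most $e^{-2\ep^2n}$. Hence a.s. it happens for no such $v$.

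For the other vectors let $\rho(v)=\max_x\P[\langle M_1,v\rangle=x]$, which is at least $n^{-k-2}$. We use the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}. It says that if $\rho(v)\ge n^{-O(1)}$, then all but $u$ of the $v_j$ lie in a proper symmetric generalized arithmetic progression of rank $r=O(1)$ and size $O(\rho(v)^{-1}u^{-r/2})$. Here $r\ge1$, as $v$ has more than $u$ non-zero entries.

The vector $v$ is determined by the dimensions of the progression, the exceptional entries, the coefficient vectors of the other entries, and the values of at most $r$ of these entries. So at most $e^{o(n)}(C/(\rho\sqrt u))^n$ vectors have $\rho\le\rho(v)\le2\rho$. Summing over dyadic $\rho$ gives
$$\sum_v\P[Mv=0]\le\sum_v\rho(v)^n\le n^{-n/2+o(n)}.$$
Switching a fixed set of positions preserves the distribution of $M$, and there are $n^{(1/2-\ep+o(1))n}$ sets to consider. The union bound completes the proof. \qed

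\section{Integer points near the row space}

In this section we prove Lemma \ref{smooth}. The method combines the Fourier approach of Hal\'asz \cite{Hal} with net arguments as in \cite{RV}.

There are $n^{O(1)}$ matrices to consider. Fix one of them, $B$, with $d=m+O(1)$ rows and $n'=n-O(1)$ columns. We work on the event of Lemma \ref{prop}. It is enough to show that $B$ is smooth outside a further event of probability $e^{-cn}$, and the three claims below are meant in this sense. Put
$$\kappa=n^{-2\alpha},\qquad H=\tfrac12\Z^d,\qquad D=\Big\{\theta\in H:\sum_i\theta_i\in\Z\Big\},\qquad\psi(\theta)=\dist(B^T\theta,\Z^{n'}).$$
The lattice $D$ is the dual of $\Lambda_d$. The function $\psi$ is $D$-periodic and subadditive, and $\psi(\theta)\le3\sqrt n\|\theta\|$.

Let $X$ be a column of $B$. For an integer $l$ we have
$$\big|\E e^{2\pi\mathrm{i}l\langle X,\theta\rangle}\big|=\prod_i|\cos2\pi l\theta_i|\le e^{-2\pi^2\dist(l\theta,H)^2}.$$
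Comparing with the Fej\'er kernel of order $\lfloor K/2\rfloor$, we get for all $K\ge2$ and all real $\beta$ that
$$\P\big[\dist(\langle X,\theta\rangle+\beta,\Z)\le1/K\big]\le p(\theta,K):=\frac CK\sum_{0\le l\le K}e^{-2\pi^2\dist(l\theta,H)^2}.$$
If a vector is within $\sqrt{\alpha n}/K$ of $\Z^{n'}$, then all but $\alpha n$ of its coordinates are within $1/K$ of $\Z$. The columns of $B$ are independent, so
\begin{equation}\label{ball}
\P\big[\dist(B^T\theta+\beta\one,\Z^{n'})\le\sqrt{\alpha n}/K\big]\le2^np(\theta,K)^{(1-2\alpha)n}.
\end{equation}

\noindent{\bf Claim 1.}\, {\it There is a constant $C_1$ such that $\dist(B^T\phi+\beta\one,\Z^{n'})>\kappa\sqrt n$ whenever $\beta\in\{0,1/2\}$, $\|\phi\|_\infty\le1/4$ and $C_1\kappa\le\|\phi\|\le n^\alpha$.}

\pf Suppose that $\phi$ and $\beta$ violate the claim. Split $\phi$ into a {\it head}, formed by the coordinates larger than $\kappa$ in absolute value, and a {\it tail}. The head has at most $n^{6\alpha}$ coordinates. Round them towards zero to multiples of $\kappa/\sqrt n$. This moves $\phi$ by at most $\kappa$ and leaves $e^{o(n)}$ possibilities for the head and its support. Let $C_2$ be a large constant.

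{\bf Case 1.}\, The tail has norm at least $C_2\kappa$. Then its norm lies in $[L,2L]$ for one of $O(\log n)$ values $L\in[C_2\kappa,n^\alpha]$. Given $L$ and the support of the head, the set of possible tails contains a $\kappa$-net of size at most $(5L/\kappa)^d$. Let $\tilde\phi$ be the rounded head plus the nearest point of this net. Then $\|\phi-\tilde\phi\|\le2\kappa$, so
$$\dist(B^T\tilde\phi+\beta\one,\Z^{n'})\le7\kappa\sqrt n.$$
Take $K=\sqrt\alpha/(7\kappa)$. For $l\le K$ the tail coordinates of $l\tilde\phi$ are at most $1/7$ in absolute value, so $\dist(l\tilde\phi,H)\ge lL$. Hence $p(\tilde\phi,K)\le C\kappa(1+1/L)$, which is less than $1$ if $C_2$ is large. By \eqref{ball}, the probability that some $\tilde\phi$ satisfies the last display is at most
$$e^{o(n)}\,(5L/\kappa)^{n/2}\,2^n\,\big(C\kappa(1+1/L)\big)^{0.9n}.$$
For $L\le1$ this is at most $e^{-n}$ if $C_2$ is large, since $L/\kappa\ge C_2$. For $1\le L\le n^\alpha$ it is at most $C^nn^{1.5\alpha n-1.8\alpha n}\le e^{-n}$.

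{\bf Case 2.}\, The tail has norm less than $C_2\kappa$. Let $\tilde\phi$ be the rounded head. Then
\begin{equation}\label{head}
\|\tilde\phi\|\ge(C_1-C_2-1)\kappa,\qquad\dist(B^T\tilde\phi+\beta\one,\Z^{n'})\le(3C_2+4)\kappa\sqrt n.
\end{equation}
Put $Y=\langle X,\tilde\phi\rangle+\beta$ and $t=\min(1,\|\tilde\phi\|)$. We have
$$\E\sin^2\pi Y=\tfrac12\Big(1-\cos(2\pi\beta)\prod_i\cos2\pi\tilde\phi_i\Big),$$
and the product lies between $0$ and $e^{-2\pi^2\|\tilde\phi\|^2}$. If $\beta=0$, then $\E\sin^2\pi Y\ge ct^2$ and $\E\sin^4\pi Y\le Ct^4$. If $\beta=1/2$, then $\E\sin^2\pi Y\ge1/2$. In both cases the Paley--Zygmund inequality gives $\P[\dist(Y,\Z)\ge ct]\ge c$ with an absolute constant $c$. By Chernoff's bound and a union bound over the $e^{o(n)}$ heads, the distance in \eqref{head} is at least $c't\sqrt n$ for all of them, with $c'$ absolute. This contradicts \eqref{head} if $C_1$ is large compared with $C_2$. \qed

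\noindent{\bf Claim 2.}\, {\it There is $c_1>0$ such that the following holds. If $\theta\notin D$ and $l\theta\in D$ for some $1\le l\le n$, then more than $c_1n$ coordinates of $B^T\theta$ are not integers.}

\pf Some multiple $\theta'$ of $\theta$ has prime order $p\le n$ in $\R^d/D$. The map $x\mapsto\langle x,\theta'\rangle$ is a non-zero homomorphism from $\Lambda_d/p\Lambda_d$ to $\R/\Z$. So it is enough to show that, for every prime $p\le n$, any $n'-\lfloor c_1n\rfloor$ columns span $\Lambda_d/p\Lambda_d\cong\mathbb F_p^d$.

We may change the signs of columns so that they all start with $1$. In the basis $\one,-2e_2,\dots,-2e_d$ of $\Lambda_d$, a column then has coordinates $(1,\xi_2,\dots,\xi_d)$ with independent uniform $\xi_i\in\{0,1\}$. An affine subspace of dimension $r$ contains at most $2^r$ zero-one vectors (cf. Odlyzko \cite{Odl}). Hence a subspace of codimension $j$ contains a random column with probability at most $2^{-j}$.

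Expose random columns one at a time, and let $U$ count those that fail to increase the rank before it reaches $d$. Then $U$ is dominated by a sum of independent geometric variables, and
$$\E(3/2)^U\le\prod_{j\ge1}\frac{1-2^{-j}}{1-3\cdot2^{-j-1}}<\infty.$$
So a fixed set of at least $0.9n$ columns fails to span with probability $O((2/3)^{0.4n})$. For small $c_1$ this allows a union bound over all sets and primes. \qed

Let $K=\kappa/\tau=n^{1/2-7\alpha}$. Call $\theta$ {\it structured} if $\dist(l\theta,H)\le n^\alpha$ for some integer $1\le l\le K$.

\medskip\noindent{\bf Claim 3.}\, {\it Every $\theta$ with $\psi(\theta)\le\tau\sqrt n$ is structured.}

\pf By periodicity we may assume that $\theta\in[0,1]^d$. The unstructured points of this cube contain a $\tau$-net of size at most
$$(C\sqrt n/\tau)^d\le n^d\le n^{(1/2-10\alpha)n+O(1)}.$$
A counterexample gives a point $\tilde\theta$ of the net with $\psi(\tilde\theta)\le4\tau\sqrt n\le\sqrt{\alpha n}/K$. As $\tilde\theta$ is unstructured, $p(\tilde\theta,K)\le C/K$. By \eqref{ball}, each point of the net has this property with probability at most $C^nn^{-(1/2-8\alpha)n}$. Now take the union bound. \qed

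\pf[Proof of Lemma \ref{smooth}] We first show that
\begin{equation}\label{near}
\psi(\theta)\le\tau\sqrt n\quad\Longrightarrow\quad\dist(\theta,D)\le C_1\kappa.
\end{equation}
By Claim 3 we can write $l\theta=w+\phi$ with $1\le l\le K$, $w\in H$, $\|\phi\|_\infty\le1/4$ and $\|\phi\|\le n^\alpha$. We have $B^Tw\in\beta\one+\Z^{n'}$ for some $\beta\in\{0,1/2\}$, so
$$\dist(B^T\phi+\beta\one,\Z^{n'})=\psi(l\theta)\le l\tau\sqrt n\le\kappa\sqrt n.$$
Claim 1 gives $\|\phi\|<C_1\kappa$. Put $\theta_0=w/l$. Then
$$\psi(\theta_0)\le\tau\sqrt n+3C_1\kappa\sqrt n/l=O(\kappa\sqrt n/l).$$
The coordinates of $B^T\theta_0$ are multiples of $1/(2l)$, so only $O(\kappa^2n)=o(n)$ of them are not integers. Since $2l\theta_0\in D$, Claim 2 gives $\theta_0\in D$. This proves \eqref{near}.

Suppose that $\psi(\theta)=0$. By \eqref{near}, all integer multiples of $\theta$ are within $o(1)$ of $D$. Non-zero vectors of $D$ have length at least $1/2$, so this forces $\theta\in D$. Thus the dual of $B\Z^{n'}$ is $D$, that is, $B\Z^{n'}=\Lambda_d$.

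Finally, let $z\in\Z^{n'}$ satisfy $\|\Pi_Bz\|\le\tau\sqrt n$, and write $z=B^T\theta+\Pi_Bz$. Take $\theta_0\in D$ as in \eqref{near} and put $z'=z-B^T\theta_0$. This is an integer vector with $\Pi_Bz'=\Pi_Bz$ and $\|z'\|=o(\sqrt n)$. Hence it vanishes on a set $S$ of $n-o(n)$ coordinates. Write $z'=B^T\phi'+\Pi_Bz$. By Lemma \ref{prop} (i) and (ii),
$$\|\Pi_Bz\|\ge\|(B^T\phi')_S\|\ge c_0\sqrt n\|\phi'\|\ge(c_0/3)\|B^T\phi'\|.$$
Therefore $\|z'\|\le C_0\|\Pi_Bz\|$. \qed

\section{The kernel vector}

In this section we prove Theorem \ref{det}. The matrix $M$ is now fixed, and all probabilities refer to our own random choices. We first build a real Gaussian vector, then round it to an integer vector, and finally count how often each value occurs.

\subsection{A real vector}

The first lemma allows us to correct the first $m$ equations without disturbing any other equation much. It is a variant of the construction of Kashin representations (see \cite{LV}).

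\begin{lemma}\label{correct}
For every $r\in\R^n$ there is $x\in\R^n$ such that $Mx-r$ vanishes on the first $m$ coordinates, and both $\|x\|$ and $\|Mx-r\|_\infty$ are at most $C\|r\|/\sqrt n$.
\end{lemma}

\pf Consider the convex set of all vectors $Mx+y$ with $\|x\|\le1$, $\|y\|_\infty\le1$ and $y_1=\dots=y_m=0$. We have to show that it contains the ball of radius $c\sqrt n$ around the origin. Its support function at $\phi$ is $\|M^T\phi\|+\ell$, where $\ell=\sum_{i>m}|\phi_i|$.

Obtain $\phi'$ from $\phi$ by setting to zero the first $m$ coordinates and the $\lfloor c_0n\rfloor$ largest of the others in absolute value. Then $\|\phi'\|^2\le\ell^2/\lfloor c_0n\rfloor$. By Lemma \ref{prop} (i) and (ii),
$$c_0\sqrt n\|\phi-\phi'\|\le\|M^T(\phi-\phi')\|\le\|M^T\phi\|+C\ell.$$
Hence $\sqrt n\|\phi\|\le C(\|M^T\phi\|+\ell)$, as required. \qed

For $m<i\le n$ define $t_i\in(0,2]$ by $\int_0^{t_i}\gamma=\frac{i-m}{n-m}\int_0^2\gamma$. Consecutive $t_i$ differ by $O(1/n)$. Put $\sigma=s\sqrt{n-m}/2$, and note that $\sigma/N=\Theta(n^{-2\alpha})$. Let $\zeta$ be a standard Gaussian vector in $\R^n$.

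\begin{lemma}\label{real}
There is a Gaussian vector $g\in\ker A$, independent of $\zeta$, such that $w=g+s\Pi\zeta$ and $w'=Mw/2$ satisfy the following.

\noindent$(i)$\, $\E w_j=O(Nn^{-1/9})$ and $\Cov(w_j,w_{j'})=N^2(\delta_{jj'}+O(n^{-1/9}))$ for all $j,j'$.

\noindent$(ii)$\, $|\E w'_i|=Nt_i+O(Nn^{-3/8})$ and $\Cov(w'_i,w'_{i'})=\sigma^2(\delta_{ii'}+O(n^{-1/9}))$ for all $i,i'>m$.
\end{lemma}

\pf Write $G=G(\eta)$. By Lemma \ref{prop} (iv), $G_{jj}\le2n^{-1/4}$ for all $j$, and $\tr G\le2n^{3/4}$.

We first choose the mean. Let $b_i=0$ for $i\le m$, and let $b_i=\pm2Nt_i$ with independent random signs for $i>m$. Put $u=GM^Tb$. The $j$-th row of $GM^T$ has squared norm $(GM^TMG)_{jj}\le G_{jj}$. By Hoeffding's inequality, a.s. $\|u\|_\infty\le Nn^{-1/8}\log n$. The error $r=Mu-b=-\eta^2(MM^T+\eta^2I)^{-1}b$ satisfies
$$\E\|r\|^2\le16N^2\eta^4\tr G^2\le16N^2\eta^2\tr G\le32N^2n^{1/4}.$$
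So we can fix the signs in such a way that the bound on $u$ holds and $\|r\|\le8Nn^{1/8}$. Take $x$ from Lemma \ref{correct} and put $\mu=u-x$. Then
$$A\mu=0,\qquad\|\mu\|_\infty=O(Nn^{-1/9}),\qquad\|M\mu-b\|_\infty=O(Nn^{-3/8}).$$

Next consider the positive definite matrix
$$\Sigma=2\eta\sqrt nN^2\big(G-G(2\eta)\big)=6\eta^3\sqrt nN^2\,G\,G(2\eta).$$
Its entries are $N^2(\delta_{jj'}+O(n^{-1/9}))$ by Lemma \ref{prop} (iv). The matrix $M^TMG(2\eta)$ commutes with $G$ and has eigenvalues in $[0,1]$, so
$$\tr M\Sigma M^T\le6\eta^3\sqrt nN^2\tr G\le12\sqrt nN^2.$$
Write $\Sigma=\sum_lu_lu_l^T$, and let $x_l$ be given by Lemma \ref{correct} with $r=Mu_l$. Then $u_l-x_l\in\ker A$ and
\begin{equation}\label{err}
\sum_l\Big(\|x_l\|^2+\|M(u_l-x_l)\|_\infty^2\Big)\le\frac Cn\tr M\Sigma M^T=O(N^2n^{-1/2}).
\end{equation}
Define $g=\mu+\sum_l\xi_l(u_l-x_l)$, where the $\xi_l$ are independent standard normal variables.

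By \eqref{err} and the Cauchy--Schwarz inequality, the covariance matrix of $g$ differs from $\Sigma$ by $O(N^2n^{-1/4})$ in each entry. Adding $s\Pi\zeta$ changes each entry by at most $s^2\le N^2/n$. This gives (i).

Again by \eqref{err}, every coordinate of $Mg$ has variance $O(N^2n^{-1/2})$, which is $O(\sigma^2n^{-1/9})$. The vector $sM\Pi\zeta/2$ has covariance matrix $s^2M\Pi M^T/4$, whose entries are given by Lemma \ref{prop} (iii). This gives (ii). \qed

\subsection{Rounding}

Let $\gamma_s(x)$ also denote the product $\prod_j\gamma_s(x_j)$ when $x$ is a vector. Given $g$, choose $v\in\Z^n\cap\ker A$ with probability proportional to $\gamma_s(v-g)$. All coordinates of $Mv$ have the same parity, and the first one is zero. Hence $h=Mv/2$ is an integer vector.

\begin{lemma}\label{llt}
Let $Q$ be a set of at most $q$ indices and let $a\in\Z^Q$. Up to a factor $1+O(e^{-n^c})$, the probability $\P[v_Q=a]$ equals the density of $w_Q$ at $a$. If all indices in $Q$ exceed $m$, the same holds for $\P[h_Q=a]$ and the density of $w'_Q$.
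\end{lemma}

\pf Let $B$ be a smooth $d\times n'$ matrix as in Lemma \ref{smooth}, and let $g'\in\R^{n'}$. Let $f_B$ be the density of $B\xi$, where $\xi$ has density $\gamma_s(x-g')$. We claim that, uniformly in $g'$ and $y\in\Lambda_d$,
\begin{equation}\label{poisson}
F_B(y):=\sum_{x\in\Z^{n'},\,Bx=y}\gamma_s(x-g')=\big(1+O(e^{-n^c})\big)\,2^{d-1}f_B(y).
\end{equation}
The sum runs over a coset of the lattice $\Gamma=\Z^{n'}\cap\ker B$. This lattice has covolume $\sqrt{\det BB^T}/2^{d-1}$, because $B\Z^{n'}=\Lambda_d$, and its dual in $\ker B$ is $\Gamma^*=\Pi_B\Z^{n'}$. The integral of $\gamma_s(x-g')$ over the affine space $\{Bx=y\}$ is $\sqrt{\det BB^T}f_B(y)$. By Poisson summation, the relative error in \eqref{poisson} is at most
$$T=\sum_{z\in\Gamma^*\setminus\{0\}}e^{-2\pi^2s^2\|z\|^2}.$$
By smoothness, the terms with $\|z\|\le\tau\sqrt n$ contribute at most
$$\sum_{z'\in\Z^{n'}\setminus\{0\}}e^{-2\pi^2s^2\|z'\|^2/C_0^2}=O(ne^{-cs^2}).$$
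For the other terms we use a lemma of Banaszczyk \cite[Lemma 1.5]{Ban}: in any lattice of rank $r$, the points of norm greater than $\sqrt r$ carry at most a $2^{-r}$ fraction of the sum of $e^{-\pi\|z\|^2}$. Apply it to $\sqrt{2\pi}s\Gamma^*$. As $s\tau>1$, these terms contribute at most $2^{-(n'-d)}(1+T)$. This proves \eqref{poisson}.

Now condition on $g$. Since $Ag=0$, the vector $w$ has the law of $g+s\zeta$ conditioned to lie in $\ker A$. Let $A_Q$ consist of the columns of $A$ in $Q$, and let $B$ consist of the other columns. Then $-A_Qa\in\Lambda_m$ and
$$\P[v_Q=a\mid g]=\gamma_s(a-g_Q)\frac{F_B(-A_Qa)}{F_A(0)},$$
where $g'$ is the appropriate restriction of $g$. Replacing $F$ by $f$ in this formula gives the conditional density of $w_Q$ at $a$.

Next let $B$ be $A$ with the rows in $Q$ appended. Then $\P[h_Q=a\mid g]=F_B(0,2a)/F_A(0)$. The conditional density of $w'_Q$ at $a$ is $2^{|Q|}f_B(0,2a)/f_A(0)$. In both cases we apply \eqref{poisson} and average over $g$. \qed

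\subsection{Counting and matching}

The next lemma will be applied to the vectors $(v_j)_{j\le n}$ and $(h_i)_{i>m}$.

\begin{lemma}\label{count}
Let $(Y_j)$ be at most $n$ integer-valued random variables. Let $(W_j)$ be a Gaussian vector with means $\mu_j$ and covariances $\nu^2(\delta_{jj'}+O(n^{-1/9}))$, where $\nu\ge\sqrt n$. Suppose that for $|Q|\le q$ the mass function of $Y_Q$ equals the density of $W_Q$ up to a factor $1+O(e^{-n^c})$. Given sets $S_j\subset\Z$, put
$$Z=|\{j:Y_j\in S_j\}|,\qquad\lambda=\sum_j\sum_{a\in S_j}\gamma_\nu(a-\mu_j).$$
If $\lambda=O(n^{2\alpha})$, then $\P[|Z-\lambda|>n^{3\alpha/2}]=O(n^{-6})$.
\end{lemma}

\pf Each $Y_j$ lies outside the window $|a-\mu_j|\le\nu\log n$ with negligible probability. The sum of $\gamma_\nu(a-\mu_j)$ over the integers in this window differs negligibly from $1$. Let $Y'_j$ be independent variables on these windows, with mass functions proportional to $\gamma_\nu(a-\mu_j)$. Put $\pi_j=\P[Y'_j\in S_j]$ and $f_j=1_{S_j}-\pi_j$. Then $\sum\pi_j$ differs negligibly from $\lambda$.

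Fix $Q$ with $|Q|\le q$. The density of $W_Q$ at $a$ is
$$e^{\Psi(a)}\prod_{j\in Q}\gamma_\nu(a_j-\mu_j),$$
where $\Psi$ is a polynomial of degree at most two in the variables $(a_j-\mu_j)/\nu$, with coefficients $O(n^{-1/9})$. So $|\Psi|\le n^{-1/10}$ on the windows. For any exponents $k_j\ge1$, up to a negligible error,
$$\E\prod_{j\in Q}f_j(Y_j)^{k_j}=\E\Big[e^{\Psi(Y'_Q)}\prod_{j\in Q}f_j(Y'_j)^{k_j}\Big].$$
Suppose that exactly $u$ of the $k_j$ equal $1$, and write
$$e^\Psi=\sum_{0\le l<u/2}\Psi^l/l!+O(n^{-u/20}).$$
Each monomial in this sum involves fewer than $u$ variables. It therefore misses some $j$ with $k_j=1$, and contributes zero because $\E f_j(Y'_j)=0$. Since $\E|f_j(Y'_j)|^{k_j}\le2\pi_j$, the right-hand side above is $O(n^{-u/20}\prod_{j\in Q}\pi_j)$.

Expand $(\sum_jf_j(Y_j))^q$, and group the terms by the number $u$ of indices that occur once and the number $u'$ that occur more than once. As $\lambda=O(n^{2\alpha})$, we obtain
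$$\E\Big(\sum_jf_j(Y_j)\Big)^q\le C\sum_{u+2u'\le q}\big(n^{2\alpha-1/20}\big)^u\big(n^{2\alpha}\big)^{u'}=O(n^{\alpha q}).$$
Markov's inequality completes the proof, since $q$ is even and $\alpha q/2\ge6$. \qed

\pf[Proof of Theorem \ref{det}] Choose $v$ as above. By Lemmas \ref{real} and \ref{llt}, a.s. $\|v\|_\infty\le n$ and $\|h\|_\infty\le3N$. For each integer $1\le a\le3N$ put
$$\lambda_a=2n\gamma_N(a)=\Theta(n^{2\alpha}).$$
We apply Lemma \ref{count} to $O(n^3)$ different counts. Almost surely all of them are within $n^{3\alpha/2}=o(\lambda_a)$ of the corresponding value of $\lambda$.

First consider the set of rows $R_a=\{i>m:|h_i|=a\}$. Here $\nu=\sigma$ and
$$\lambda=\sum_{i>m}\big(\gamma_\sigma(a-|\E w'_i|)+\gamma_\sigma(a+|\E w'_i|)\big).$$
The function $\gamma_\sigma$ has derivative $O(\sigma^{-2})$. So moving each $|\E w'_i|$ by $O(Nn^{-3/8})$ changes this sum by $O(n\sigma^{-2}Nn^{-3/8})=o(\lambda_a)$. Let $p_0=\int_{-2}^2\gamma>0.95$. By Lemma \ref{real} (ii) and the definition of the $t_i$,
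$$\lambda=\frac{2(n-m)}{p_0}\int_{-2}^2\gamma_\sigma(a-Nt)\gamma(t)\,dt+o(\lambda_a).$$
Extending the integral to the whole line gives $\gamma_{\sqrt{N^2+\sigma^2}}(a)=(1+o(1))\gamma_N(a)$. As $n-m\le0.51n$, we conclude that a.s.
\begin{equation}\label{rows}
|R_a|\le0.6\lambda_a\qquad\text{for all }1\le a\le3N.
\end{equation}

Now consider the columns. For a row $i$ and a sign $e$, let
$$J(i,e,a)=\{j:M_{ij}v_j=ea\}.$$
Here $\nu=N$, and $\gamma_N(\pm a-\E w_j)=(1+o(1))\gamma_N(a)$ by Lemma \ref{real} (i). Taking $S_j=\{eM_{ij}a\}$ gives $\lambda=(1/2+o(1))\lambda_a$. For $i\ne i'$ take $S_j=\{eM_{ij}a,\,e'M_{i'j}a\}$. By Lemma \ref{prop} (i), this set has two elements for $(1/2+o(1))n$ values of $j$, and one element otherwise. So $\lambda=(3/4+o(1))\lambda_a$. Hence a.s., for all $1\le a\le3N$, $i\ne i'$ and $e,e'$,
\begin{equation}\label{cols}
|J(i,e,a)|\ge0.4\lambda_a,\qquad|J(i,e,a)\cup J(i',e',a)|\ge0.7\lambda_a.
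\end{equation}

Fix a vector $v$ with all these properties. It is non-zero by \eqref{cols}. Form a bipartite graph by joining each row $i$ with $h_i\ne0$ to all columns $j\ne1$ with $M_{ij}v_j=h_i$. Rows from different sets $R_a$ have disjoint neighborhoods. By \eqref{rows} and \eqref{cols}, every row has a neighbor, and any two rows of $R_a$ together have more than $|R_a|$ neighbors. So Hall's condition holds, and there is a matching that covers all rows with $h_i\ne0$.

Switch the corresponding entries. There are at most $n-m\le(1/2+\ep)n$ of them, and none lies in the first row or column. A row matched to column $j$ now has inner product $2h_i-2M_{ij}v_j=0$ with $v$. Every other row was orthogonal to $v$ already. Thus $v$ lies in the kernel of the new matrix. \qed

\section{Concluding remarks}

\subsection{Zero-one matrices}

Theorem \ref{main} also holds for a uniformly random $n\times n$ matrix with entries $0$ and $1$. Indeed, change the signs of rows and columns of $M_{n+1}$ so that its first row and column consist of ones. Delete this row and column, and replace each remaining entry $x$ by $(1-x)/2$. The result is a uniformly random zero-one matrix, and its determinant is $\pm2^{-n}\det M_{n+1}$. Switching an entry outside the first row and column changes only the corresponding zero-one entry. So Theorem \ref{precise} (i) applies. In the language of graphs, the adjacency matrix of a random bipartite graph with parts of size $n$ and edge probability $1/2$ can a.s. be made singular by taking the symmetric difference with a matching.

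\subsection{Two open problems}

In a symmetric matrix each switch affects two rows at once, and our final matching step does not apply.

\begin{problem}
Determine the local resilience of the random graph $G(n,1/2)$ with respect to having a non-singular adjacency matrix. Is it almost surely bounded?
\end{problem}

Our argument produces a single kernel vector. It is natural to ask how much further the rank can be reduced.

\begin{problem}
For fixed $r$, what is the largest corank that can almost surely be reached from $M_n$ by switching at most $r$ entries in every row and column?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{AR} D. Aggarwal and O. Regev, A note on discrete Gaussian combinations of lattice vectors, {\it Chicago J. Theoret. Comput. Sci.} (2016).

\bibitem{AGHS} S. Agrawal, C. Gentry, S. Halevi and A. Sahai, Discrete Gaussian leftover hash lemma over infinite domains, {\it ASIACRYPT} 2013.

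\bibitem{ARW} E. Aigner-Horev, D. Rosenberg and R. Weiss, Resilience of Rademacher chaos of low degree, arXiv:2402.10504.

\bibitem{AEK} O. Ajanki, L. Erd\H os and T. Kr\"uger, Local semicircle law with imprimitive variance matrix, {\it Electron. Commun. Probab.} 19 (2014); arXiv:1311.2016.

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, {\it Math. Ann.} 296 (1993), 625--635.

\bibitem{BFK} A. Bandeira, A. Ferber and M. Kwan, Resilience for the Littlewood--Offord problem, {\it Adv. Math.} 319 (2017), 292--312.

\bibitem{FLM} A. Ferber, K. Luh and G. McKinley, Resilience of the rank of random matrices, {\it Combin. Probab. Comput.} 30 (2021); arXiv:1910.03619.

\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, {\it Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete random matrices, arXiv:2609.39463.

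\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, {\it J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{Kom} J. Koml\'os, On the determinant of $(0,1)$ matrices, {\it Studia Sci. Math. Hungar.} 2 (1967), 7--21.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, {\it Geom. Funct. Anal.} 27 (2017), 919--972.

\bibitem{LV} Yu. Lyubarskii and R. Vershynin, Uncertainty principles and vector quantization, {\it IEEE Trans. Inform. Theory} 56 (2010), 3491--3501.

\bibitem{MR} D. Micciancio and O. Regev, Worst-case to average-case reductions based on Gaussian measures, {\it SIAM J. Comput.} 37 (2007), 267--302.

\bibitem{NV} H. Nguyen and V. Vu, Optimal inverse Littlewood--Offord theorems, {\it Adv. Math.} 226 (2011), 5298--5319.

\bibitem{Odl} A. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, {\it J. Combin. Theory Ser. A} 47 (1988), 124--133.

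\bibitem{RV} M. Rudelson and R. Vershynin, Smallest singular value of a random rectangular matrix, {\it Comm. Pure Appl. Math.} 62 (2009), 1707--1739.

\bibitem{SV} B. Sudakov and V. Vu, Local resilience of graphs, {\it Random Structures Algorithms} 33 (2008), 409--433.

\bibitem{Tik} K. Tikhomirov, Singularity of random Bernoulli matrices, {\it Ann. of Math.} 191 (2020), 593--634.

\bibitem{Ver} R. Vershynin, {\it High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Vu08} V. Vu, Random discrete matrices, in {\it Horizons of Combinatorics}, Springer, 2008; arXiv:math/0611321.

\bibitem{Vu21} V. Vu, Recent progress in combinatorial random matrix theory, {\it Probab. Surv.} 18 (2021); arXiv:2005.02797.

\end{thebibliography}
\end{document}
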